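\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{quest}[theo]{Question}

\newcommand{\FF}{{\cal F}}
\newcommand{\HH}{{\cal H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}

\begin{document}
\title{Graph-Codes and Clique Sunflowers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A clique sunflower with $k$ petals consists of $k$ graphs on the same
vertices that agree outside some clique, with every edge of the clique
lying in exactly one of them. Whether every family of graphs of
positive density contains one with two petals is the clique problem of
Alon and Gowers for graph-codes. We prove that it contains one with $k$
petals for every $k\geq 3$, and that the same holds for hypergraphs of
any uniformity. We also prove an approximate density polynomial
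Hales--Jewett theorem, in every degree and over every alphabet with at
least three letters: the wildcard set is exactly a cube, and the
letters are permuted in an arbitrarily small fraction of its cells.
Finally, clique-codes over any non-binary alphabet have polynomially
small density. The case of two petals is not settled here.
\end{abstract}

\section{Introduction}

\subsection{The problem}

Let $\HH$ be a class of graphs. A family of graphs on
$[n]=\{1,\ldots,n\}$ is an {\em $\HH$-code} if the symmetric difference
of two of its members never lies in $\HH$. These codes were studied in
\cite{AGKMS} and by Alon \cite{Al}, who singled out the class of all
cliques and asked whether the density of a clique-code must tend to
$0$. He showed that for linear codes the largest density is
$2^{-\lfloor n/2\rfloor}$.

This question is the first of a natural sequence. A {\em $d$-graph} is
a $d$-uniform hypergraph, identified with its set of edges. A {\em
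clique sunflower with $k$ petals} is a list of $d$-graphs
$$
G_0\cup P_1,\ \ldots,\ G_0\cup P_k ,
$$
where the {\em petals} $P_1,\ldots,P_k$ partition the clique
$\binom{S}{d}$ for some set $S$ of at least $d$ vertices, and $G_0$ has
no edge inside $S$. For $k=2$ this is just a pair whose symmetric
difference is a clique.

\begin{quest}
\label{q1}
Fix $k,d\geq 2$ and $\delta>0$. If $n$ is large, must every family of
at least $\delta 2^{\binom{n}{d}}$ $d$-graphs on $[n]$ contain a clique
sunflower with $k$ petals?
\end{quest}

If nothing is required of the union of the petals, this becomes the
sunflower problem of Erd\H{o}s and Szemer\'edi \cite{ES}, see also
\cite{ASU,NS}. The difficulty here is that only $2^n$ of the
$2^{\binom{n}{d}}$ possible unions, at most, are allowed.

The interest in cliques comes from the {\em density polynomial
Hales--Jewett conjecture} of Bergelson \cite{Be}. One of its forms is
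the following. For all $k,d,\delta$ and all large $n$, every subset of
$[k]^{[n]^d}$ of density at least $\delta$ contains words
$x^1,\ldots,x^k$ such that, for some nonempty $S\subseteq[n]$, the
words agree outside $S^d$ and $x^i$ equals $i$ throughout $S^d$. For
$d=1$ this is the theorem of Furstenberg and Katznelson \cite{FK}, and
the coloring version for all $d$ is due to Bergelson and Leibman
\cite{BL}. Gowers \cite{Go} proposed as a first case the problem of
finding, for graphs, a clique sunflower with two petals one of which is
empty.

The published results towards these problems concern restricted
families or large densities. Versteegen \cite{Ve} and Bshouty \cite{Bs}
bound linear codes and codes for certain fixed graphs. De Rancourt,
Dodos and Tyros \cite{RDT} show that extremal families in Gowers's
problem are uniform of every order. Zelada \cite{Ze} proves the
symmetric difference version in $[n]^d$ for densities at least
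$1/2-2^{-d-3}$, and shows that the Fourier positivity underlying the
usual proofs of such statements fails for every $d\geq2$. Karam
\cite{Ka} shows that $S$ cannot be required to be a union of very few
intervals.

\subsection{Results}

We answer Question \ref{q1} for every $k\geq3$ and every $d$. The sizes
of the petals can be nearly prescribed.

\begin{theo}
\label{t1}
Let $k\geq3$, $d\geq1$ and $\delta,\epsilon>0$, and let
$\alpha_1,\ldots,\alpha_k$ be positive reals with sum $1$. If $n$ is
sufficiently large, then every family of at least
$\delta2^{\binom{n}{d}}$ $d$-graphs on $[n]$ contains a clique
sunflower with $k$ petals in which $|P_i|/\binom{|S|}{d}$ is within
$\epsilon$ of $\alpha_i$ for all $i$.
\end{theo}

The next result gives the density polynomial Hales--Jewett conjecture
for all $k\geq3$ and all $d$, up to the order of the letters in a small
fraction of the wildcard cells. With $\epsilon=0$ it would be the
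conjecture itself.

\begin{theo}
\label{t2}
Let $k\geq3$, $d\geq1$ and $\delta,\epsilon>0$. If $n$ is sufficiently
large, then every subset of $[k]^{[n]^d}$ of density at least $\delta$
contains words $x^1,\ldots,x^k$ such that, for some nonempty
$S\subseteq[n]$,
\begin{enumerate}
\item[(i)] $x^1_e=\cdots=x^k_e$ for every $e\notin S^d$;
\item[(ii)] $(x^1_e,\ldots,x^k_e)$ is a permutation of $[k]$ for every
$e\in S^d$;
\item[(iii)] this permutation is the identity for at least
$(1-\epsilon)|S|^d$ cells $e\in S^d$.
\end{enumerate}
\end{theo}

Both results are special cases of Theorem \ref{tmain} below, which
applies to any pattern of letters satisfying a connectivity condition.

As in ordinary coding theory, one may also consider graph-codes over an
alphabet of size $q$. A {\em $q$-ary clique-code} is a family of
colorings of $\binom{[n]}{d}$ by $q$ colors, no two of which differ
exactly on a set $\binom{S}{d}$ with $|S|\geq d$. For $q=d=2$ these are
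the clique-codes above. For every $q\geq3$ their density tends to $0$,
at a polynomial rate.

\begin{theo}
\label{t3}
For fixed $q\geq3$ and $d\geq1$, every $q$-ary clique-code on $[n]$ has
density $O(n^{-a})$, where $a=d/\log_2\frac{q-1}{q-2}$. In particular,
ternary clique-codes of graphs have density $O(n^{-2})$.
\end{theo}

\noindent
{\bf Remark:}\, The main outside ingredient in Theorems \ref{t1} and
\ref{t2} is the inverse theorem of Bhangale, Khot, Liu and Minzer
\cite{BKLM1}. The idea of turning a correlation with a product function
into a density increment comes from \cite{BKM,BKLM2}, which deal with
the linear case $d=1$. Changing the measure by passing to a random
subspace is a device of \cite{Po}, and extremal families are combined
with Ramsey's Theorem in \cite{RDT}. Our starting point is that the
inverse theorem can be applied with $S=[n]$, where the cells are
independent and the degree $d$ plays no role. The degree enters only in
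the increment, which is carried out inside one small cube chosen at
random from many disjoint ones.

\section{Proofs}

\subsection{A general statement}

Fix $d\geq1$ and a finite alphabet $\Sigma$, and put
$Q_n=\Sigma^{[n]^d}$. Elements of $[n]^d$ are called {\em cells}. For a
distribution $\pi$ on $\Sigma$, we write $\E_\pi$ for expectation over
words with independent letters of law $\pi$. Density always refers to
the uniform distribution.

Let $B_1<\cdots<B_m$ be nonempty subsets of $[n]$ of equal size, where
$B<B'$ means $\max B<\min B'$, and fix a letter in each cell outside
$(B_1\cup\cdots\cup B_m)^d$. These data define an {\em $m$-subspace},
namely the map $\iota:Q_m\to Q_n$ that uses the fixed letters and
writes $y_{(i_1,\ldots,i_d)}$ in every cell of the box
$B_{i_1}\times\cdots\times B_{i_d}$. We use the same name for its
image. A composition of subspaces is a subspace.

A pair $(X,Y)$ of finitely valued random variables is {\em connected}
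if the following bipartite graph is connected: its vertex classes are
the supports of $X$ and of $Y$, and $x,y$ are adjacent when
$\Pr[X=x,Y=y]>0$. A triple is {\em pairwise connected} if each of its
three pairs is connected. Let $\mu$ be the law of a random element
$(X_1,\ldots,X_k)$ of $\Sigma^k$, $k\geq2$. Call $\mu$ {\em admissible}
if
\begin{itemize}
\item each $X_j$ takes every value in $\Sigma$ with positive
probability,
\item the pair $(X_1,X_2)$ is connected, and
\item for $3\leq j\leq k$ the triple
$\big(X_j,\,X_{j-1},\,(X_1,\ldots,X_{j-2})\big)$ is pairwise connected.
\end{itemize}
A tuple $(y^1,\ldots,y^k)\in Q_m^k$ is {\em $\mu$-random} if the
columns $(y^1_e,\ldots,y^k_e)$, $e\in[m]^d$, are independent with law
$\mu$.

\begin{theo}
\label{tmain}
Let $\mu$ be admissible. For each $m\geq1$ let $T_m\subseteq Q_m^k$,
and suppose that a $\mu$-random tuple lies in $T_m$ with probability
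tending to $1$ as $m\to\infty$. Then for every $\delta>0$, every
sufficiently large $n$ and every $A\subseteq Q_n$ of density at least
$\delta$, there are an integer $m$, an $m$-subspace $\iota$ and a tuple
$(y^1,\ldots,y^k)\in T_m$ with $\iota(y^1),\ldots,\iota(y^k)\in A$.
\end{theo}

We first derive the two applications.
\vspace{0.3cm}

\noindent
{\bf Proof of Theorem \ref{t1}:}\,
Take $\Sigma=\{0,1\}$ and let $\mu$ give mass $\alpha_i$ to the $i$-th
unit vector of $\{0,1\}^k$. Since $k\geq3$, any two of the variables
$X_i$ take the values $(1,0),(0,0),(0,1)$, so they form a connected
pair. Let $j\geq3$, $W=(X_1,\ldots,X_{j-2})$ and $i\in\{j-1,j\}$. The
value $X_i=0$ occurs together with every value of $W$, and $X_i=1$
occurs with $W=0$. Hence $(X_i,W)$ is connected, and $\mu$ is
admissible.

Identify each $d$-subset of $[n]$ with the cell listing its elements in
increasing order. Let $A$ be the set of words whose restriction to the
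increasing cells belongs to the given family. It has density at least
$\delta$. Put $T_m=\emptyset$ for $m<d^2+2d^2/\epsilon$. For larger
$m$, let $T_m$ consist of the tuples in which every column is a unit
vector, and in which, for each $i$, the frequency of the $i$-th unit
vector among the increasing cells is within $\epsilon/2$ of $\alpha_i$.
By the law of large numbers Theorem \ref{tmain} applies. It gives $k$
members of the family that form a clique sunflower on
$S=B_1\cup\cdots\cup B_m$. Among the $d$-subsets of $S$ that meet $d$
different blocks, the frequency of $P_i$ is within $\epsilon/2$ of
$\alpha_i$. The other $d$-subsets form a fraction at most
$\binom{d}{2}/m\leq\epsilon/2$ of $\binom{S}{d}$. \hfill$\Box$
\vspace{0.3cm}

\noindent
{\bf Proof of Theorem \ref{t2}:}\,
We may assume $\epsilon<1$. Let $(X_1,\ldots,X_k)$ be $(1,\ldots,k)$
with probability $1-\epsilon/2$, and a uniformly random permutation of
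$[k]$ otherwise. The graph of any two of these variables is $K_{k,k}$
minus a perfect matching, which is connected as $k\geq3$. Let $j\geq3$,
$W=(X_1,\ldots,X_{j-2})$ and $i\in\{j-1,j\}$. As $j-2\leq k-2$, for any
two letters some value of $W$ avoids both, and this value is their
common neighbor in the graph of $(X_i,W)$. So the law $\mu$ is
admissible. Let $T_m$ consist of the tuples whose columns are all
permutations, at least $(1-\epsilon)m^d$ of them being the identity,
and apply Theorem \ref{tmain}. All boxes of a subspace have the same
number of cells, so (i)--(iii) hold with $S=B_1\cup\cdots\cup B_m$.
\hfill$\Box$

\subsection{Product functions}

A {\em product function} on $\Sigma^E$ has the form
$P(x)=\prod_{e\in E}P_e(x_e)$, where all values of the functions $P_e$
are complex numbers of modulus $1$. A function has {\em degree} at most
$D$ if it is a sum of functions that each depend on at most $D$
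coordinates. We use the following global inverse theorem.

\begin{theo}[\cite{BKLM1}]
\label{tinv}
For every pairwise connected triple $(X,Y,Z)$ and every $\gamma>0$
there are $D$ and $\eta>0$ with the following property. Let $E$ be a
finite set and let $(x_e,y_e,z_e)$, $e\in E$, be independent copies of
$(X,Y,Z)$. If $f_1,f_2,f_3$ are complex functions of modulus at most
$1$ and $|\E f_1(x)f_2(y)f_3(z)|\geq\gamma$, then
$$
|\E f_1(x)L(x)P(x)|\geq\eta
$$
for some product function $P$ and some $L$ of degree at most $D$ with
$\E|L(x)|^2\leq1$.
\end{theo}

It makes no difference whether the factors of $P$ are required to have
modulus $1$ or at most $1$, since a product of the second kind is an
average of products of the first kind.

We show that a product function is almost constant on some subspace.
Write $\|t\|$ for the distance from $t$ to the nearest integer. We need
the classical fact (see \cite{Ba}) that for all $s,d$ and $\rho>0$
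there is a $B$ such that for any reals $t_1,\ldots,t_s$, some integer
$1\leq b\leq B$ satisfies
\begin{equation}
\label{eweyl}
\|b^jt_i\|\leq\rho\qquad(1\leq i\leq s,\ 1\leq j\leq d).
\end{equation}

\begin{lem}
\label{lramsey}
For every $m$ and $\tau>0$ there is an $N$ such that for every product
function $P$ on $Q_N$ there are an $m$-subspace $V$ and a number $c$ of
modulus $1$ with $|P(x)-c|\leq\tau$ for all $x\in V$.
\end{lem}

\noindent
{\bf Proof:}\,
Put $\rho=\tau/(4\pi m^dd^dd!)$, let $B$ be as in (\ref{eweyl}) for
$s=d^d|\Sigma|$, and take an integer $K\geq B^d/\rho$. Write
$P_e(a)=\exp(2\pi i\,\theta_e(a))$ with $0\leq\theta_e(a)<1$, and let
$\theta'_e(a)$ be $\theta_e(a)$ rounded down to a multiple of $1/K$.
Color each set $\{u_1<\cdots<u_d\}\subseteq[N]$ by the array
$$
\big(\theta'_{(u_{i_1},\ldots,u_{i_d})}(a):\
(i_1,\ldots,i_d)\in[d]^d,\ a\in\Sigma\big).
$$
The number of colors does not depend on $N$. So for large $N$, Ramsey's
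Theorem gives a homogeneous set of size $mB+d$. Let $U$ consist of its
first $mB$ elements.

The {\em type} of a cell records, for every two of its entries, whether
the first is smaller than, equal to, or larger than the second. There
are at most $d^d$ types. The set of entries of any $e\in U^d$ can be
extended to a $d$-set by using the last $d$ elements of the homogeneous
set. Hence, for $e\in U^d$, the number $\theta'_e(a)$ depends only on
$a$ and on the type $\sigma$ of $e$. Call it $\theta_{\sigma,a}$.

Choose $b\leq B$ as in (\ref{eweyl}) for the numbers
$\theta_{\sigma,a}/d!$, and take subsets $B_1<\cdots<B_m$ of $U$ of
size $b$. In a box $R=B_{i_1}\times\cdots\times B_{i_d}$, the number of
cells of type $\sigma$ is either $0$ or $\prod_{l}\binom{b}{r_l}$,
where $r_l$ is the number of distinct entries that such a cell has in
$B_l$. Since $1\leq\sum_l r_l\leq d$, this product has the form
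$\frac1{d!}\sum_{j=1}^dc_jb^j$, with integers $c_j$ satisfying
$\sum|c_j|\leq d!$. Therefore, for every box $R$ and every letter $a$,
$$
\Big\|\sum_{e\in R}\theta_e(a)\Big\|\leq d^dd!\,\rho+B^d/K
\leq2d^dd!\,\rho .
$$
Fix arbitrary letters outside the $m^d$ boxes, and let $c$ be the
product of the corresponding factors of $P$. On the resulting subspace,
$|P(x)-c|\leq2\pi m^d\cdot2d^dd!\,\rho=\tau$. \hfill$\Box$

\subsection{Random subspaces}

In this subsection $\pi$ is a distribution on $\Sigma$ with full
support, and $\|F\|_2^2=\E_\pi|F|^2$. The first lemma says that
planting anything at all in one of many small sets of cells has little
effect.

\begin{lem}
\label{lplant}
Let $E_1,\ldots,E_J$ be disjoint subsets of $[n]^d$ of size $t$, let
$\nu_j$ be any distribution on $\Sigma^{E_j}$, and put
$C=(\min_a\pi(a))^{-t}$. Choose $j\in[J]$ uniformly. Given $j$, choose
independently a word $z$ on the cells outside $E_j$ with independent
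letters of law $\pi$, and a word $w$ of law $\nu_j$. Then every
$F:Q_n\to\C$ satisfies
\begin{equation}
\label{ep1}
|\E F(z,w)-\E_\pi F|\leq\sqrt{C/J}\;\|F\|_2 .
\end{equation}
Let $F_j(z)$ be the average of $F$, with respect to $\pi$, over the
letters in $E_j$. If $F$ has degree at most $D$, then
\begin{equation}
\label{ep2}
\E|F(z,w)-F_j(z)|^2\leq(CD/J)\,\|F\|_2^2 .
\end{equation}
\end{lem}

\noindent
{\bf Proof:}\,
Let $h_j$ be the density of $\nu_j$ with respect to $\pi^{E_j}$. Under
the product measure the functions $h_j$ are independent, have mean $1$
and take values in $[0,C]$. The law of the word $(z,w)$ has density
$\frac1J\sum_jh_j$, whose variance is at most $C/J$. The
Cauchy--Schwarz inequality now gives (\ref{ep1}).

Let $F=\sum_{|R|\leq D}F^R$ be the orthogonal (Efron--Stein)
decomposition of $F$. Then $\|F-F_j\|_2^2$ is the sum of $\|F^R\|_2^2$
over the sets $R$ that meet $E_j$, and each $R$ meets at most $D$ of
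the sets $E_j$. The left side of (\ref{ep2}) is at most
$\frac CJ\sum_j\|F-F_j\|_2^2$, so (\ref{ep2}) follows. \hfill$\Box$
\vspace{0.3cm}

The next lemma is the density increment, in contrapositive form. It is
essential that its bounds do not deteriorate as $m$ grows.

\begin{lem}
\label{lincr}
Given $\pi,m,D$ and $\tau>0$, let $n$ be sufficiently large. Suppose
that $g:Q_n\to[-1,1]$ has uniform average at most $\tau$ on every
$m$-subspace. Then:
\begin{enumerate}
\item[(i)] $\E_\pi g\leq2\tau$.
\item[(ii)] If $\E_\pi g\geq-\kappa$, where $\kappa\geq0$, then every
product function $P$ and every $L$ of degree at most $D$ with
$\|L\|_2\leq1$ satisfy
$$
|\E_\pi\, gLP|\leq\sqrt{\kappa+3\tau}+3\tau .
$$
\end{enumerate}
\end{lem}

\noindent
{\bf Proof:}\,
Fix a product function $P$ (for part (i) take $P=1$). Let $N$ be given
by Lemma \ref{lramsey}. Take $J=\lfloor n/N\rfloor$ disjoint
$N$-subsets $U_j$ of $[n]$ and put $E_j=U_j^d$. For each $j$ there is
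an $m$-subspace $V_j$ of $\Sigma^{E_j}$ on which $\prod_{e\in E_j}P_e$
is within $\tau$ of a number $c_j$ of modulus $1$. Apply Lemma
\ref{lplant} with $\nu_j$ uniform on $V_j$. The constant $C$ depends
only on $\pi$ and $N$, so for large $n$ both $C/J$ and $CD/J$ are at
most $\tau^2$.

For fixed $j$ and $z$, the words $(z,w)$ with $w\in V_j$ form an
$m$-subspace of $Q_n$. Hence
$$
u(j,z):=\E_w\,g(z,w)\leq\tau .
$$
By (\ref{ep1}), $|\E u-\E_\pi g|\leq\tau$, which proves (i). Under the
assumption of (ii) we have $\E u\geq-\kappa-\tau$. As $|u|\leq1$,
$$
\E u^2\leq\E|u|=2\,\E\max(u,0)-\E u\leq\kappa+3\tau .
$$

We now alter $\E_\pi gLP$ in three steps. First replace it by the
expectation of $gLP$ at $(z,w)$. Since $\|gLP\|_2\leq1$, the error is
at most $\tau$ by (\ref{ep1}). Next replace $L(z,w)$ by $L_j(z)$. The
error is at most $\tau$ by (\ref{ep2}). Finally replace $P(z,w)$ by
$p(j,z)=c_j\prod_{e\notin E_j}P_e(z_e)$. Since $\E|L_j(z)|^2\leq1$, the
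error is again at most $\tau$. Only $g$ now depends on $w$, and what
remains is
$$
|\E\,u(j,z)L_j(z)p(j,z)|\leq(\E u^2)^{1/2}\leq\sqrt{\kappa+3\tau}.
$$
This proves (ii). \hfill$\Box$

\subsection{Extremal sets}

\noindent
{\bf Proof of Theorem \ref{tmain}:}\,
Call $A\subseteq Q_n$ {\em free} if the conclusion of the theorem fails
for it, and let $\delta(n)$ be the largest density of a free subset of
$Q_n$. Since subspaces compose, the preimage of a free set under a
subspace is free. For $m\leq n$, the $m$-subspaces with blocks
$\{1\},\ldots,\{m\}$ partition $Q_n$, so $\delta(n)\leq\delta(m)$.
Write $\delta=\lim\delta(n)$. We have to show that $\delta=0$, so
suppose that $\delta>0$.

We begin by choosing the parameters. Let $\pi_i$ be the law of $X_i$
and put $\gamma=\delta^k/(2k)$. Consider the triples in the definition
of admissibility, together with the triple $(X_2,X_1,Z)$, where $Z$ is
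an independent random bit. All of them are pairwise connected. Take $D$
and $\eta$ for which Theorem \ref{tinv} holds for all these triples
with this $\gamma$. Choose $\tau>0$ such that
\begin{equation}
\label{etau}
3k\tau<\gamma\qquad\mbox{and}\qquad\sqrt{(3k+3)\tau}+3\tau<\eta ,
\end{equation}
and then $m$ such that $\delta(m)\leq\delta+\tau$. Finally take $n$ so
large that Lemma \ref{lincr} holds for each of $\pi_1,\ldots,\pi_k$,
and that a $\mu$-random tuple lies outside $T_n$ with probability less
than $\delta^k/2$.

For every free $A\subseteq Q_n$, the function $1_A-\delta$ has average
at most $\tau$ on each $m$-subspace. Writing $\pi_i(A)=\E_{\pi_i}1_A$,
we get from Lemma \ref{lincr}(i) that
\begin{equation}
\label{eup}
\pi_i(A)\leq\delta+2\tau\qquad(1\leq i\leq k).
\end{equation}

Next we find one free set for which all $k$ of these bounds are nearly
attained. Let $J$ be large, and let $A'\subseteq Q_{Jn}$ be a free set
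of density at least $\delta$. Split $[Jn]$ into $J$ sets $U_j$ of size
$n$. Choose $j$ uniformly, and choose uniformly random letters outside
$U_j^d$. This defines a random $n$-subspace whose blocks are
singletons. The preimage $A$ of $A'$ is a random free subset of $Q_n$.
Apply (\ref{ep1}) to $1_{A'}$, with $\pi$ uniform, $E_j=U_j^d$ and
$\nu_j=\pi_i^{E_j}$. If $J$ is large enough, this gives
$\E\,\pi_i(A)\geq\delta-\tau$ for each $i$. Hence for some outcome
$$
\sum_{i=1}^k\big(\delta+2\tau-\pi_i(A)\big)\leq3k\tau .
$$
Fix this $A$, and put $f=1_A$ and $g=f-\delta$. By (\ref{eup}) every
term of the sum is nonnegative, so
\begin{equation}
\label{emean}
|\E_{\pi_i}g|\leq3k\tau\qquad(1\leq i\leq k).
\end{equation}
Lemma \ref{lincr}(ii) with $\kappa=3k\tau$, together with (\ref{etau}),
now shows that
\begin{equation}
\label{ecorr}
|\E_{\pi_i}\,gLP|<\eta
\end{equation}
for every $i$, every product function $P$ and every $L$ of degree at
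most $D$ with $\E_{\pi_i}|L|^2\leq1$.

Let $(y^1,\ldots,y^k)\in Q_n^k$ be $\mu$-random. By telescoping,
$$
\E\prod_{i=1}^kf(y^i)-\delta^k=\sum_{j=1}^k\delta^{k-j}\,
\E\Big[g(y^j)\prod_{i<j}f(y^i)\Big].
$$
Each expectation on the right has absolute value less than $\gamma$.
For $j=1$ this follows from (\ref{emean}) and (\ref{etau}). If it
failed for some $j\geq2$, we could apply Theorem \ref{tinv} to the
three functions
$$
g(y^j),\qquad f(y^{j-1}),\qquad\prod_{i\leq j-2}f(y^i),
$$
the last being a function of the word $(y^1_e,\ldots,y^{j-2}_e)_e$ (for
$j=2$ it is the constant function $1$ of the random bits). The
conclusion would contradict (\ref{ecorr}) for $i=j$.

Thus $y^1,\ldots,y^k$ all lie in $A$ with probability at least
$\delta^k-k\gamma=\delta^k/2$. By the choice of $n$, some tuple in
$T_n$ has all its words in $A$. The identity map of $Q_n$ is an
$n$-subspace, so $A$ is not free, a contradiction. \hfill$\Box$

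\section{Non-binary clique-codes}

Theorem \ref{t3} follows from the eigenvalue method of Delsarte and
Hoffman. The point is to find weights on the cliques for which no
eigenvalue is negative.
\vspace{0.3cm}

\noindent
{\bf Proof of Theorem \ref{t3}:}\,
Put $\theta=1/(q-1)$ and $\lambda=(1-\theta)^{1/d}$, so that
$0<\lambda<1$ and $\lambda^{-a}=2$. Let $S_p$ contain each element of
$[n]$ independently with probability $p$. Choose $p\in[0,1]$ with
density $ap^{a-1}$, and let $S=S_p$. For a $d$-graph $G$ on $[n]$, let
$e_G(S)$ be the number of its edges inside $S$. We claim that
\begin{equation}
\label{epos}
\E(-\theta)^{e_G(S)}\geq0\qquad\mbox{for every }G.
\end{equation}

Let $Z(p)=\Pr[e_G(S_p)=0]$. We can obtain $S_{\lambda p}$ from $S_p$ by
keeping each vertex independently with probability $\lambda$. A given
edge inside $S_p$ is then destroyed with probability
$1-\lambda^d=\theta$. These events are decreasing, so Harris's
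inequality \cite{Ha} gives $Z(\lambda p)\geq\E\,\theta^{e_G(S_p)}$.
Since $(-\theta)^j\geq2\cdot1_{j=0}-\theta^j$ for all integers
$j\geq0$,
\begin{align*}
\E(-\theta)^{e_G(S)}
&\geq\int_0^1\big(2Z(p)-Z(\lambda p)\big)ap^{a-1}\,dp\\
&=2\int_0^1Z(p)ap^{a-1}\,dp-\lambda^{-a}\int_0^\lambda Z(p)ap^{a-1}\,dp
\ \geq\ 0 .
\end{align*}
This proves (\ref{epos}).

Identify the colors with $Z_q$. Let $\FF$ be a $q$-ary clique-code of
density $\delta>0$, with indicator function $f$. Choose a coloring $x$
uniformly, independently of $S$, and obtain $x'$ by adding an
independent uniformly random nonzero element of $Z_q$ on each edge
inside $S$. If $|S|\geq d$, then $x$ and $x'$ are not both in $\FF$. If
$|S|<d$, then $x'=x$. A nontrivial character of $Z_q$ has average
$-\theta$ on the nonzero elements. For a character $\chi$ of the group
of colorings, let $G_\chi$ be the set of edges on which it is
nontrivial. Then
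$$
\delta\Pr[|S|<d]=\E f(x)f(x')
=\sum_\chi|\hat f(\chi)|^2\;\E(-\theta)^{e_{G_\chi}(S)}\geq\delta^2,
$$
where we kept the trivial character and used (\ref{epos}) for the
others. Therefore
$$
\delta\leq\Pr[|S|<d]=\sum_{i<d}\binom ni\int_0^1ap^{a+i-1}(1-p)^{n-i}\,dp
=O(n^{-a}),
$$
as required. \hfill$\Box$

\section{Concluding remarks and open problems}

\begin{itemize}
\item
Our proofs do not cover Question \ref{q1} for $k=2$. With two petals
the columns are $(0,1)$ and $(1,0)$, and this pair is not connected.
Correspondingly, the exponent in Theorem \ref{t3} vanishes at $q=2$.
For the same reason we cannot take $\epsilon=0$ in Theorem \ref{t2}:
the exceptional cells are what makes the distribution admissible.
\item
Theorem \ref{tmain} applies to other patterns as well. For odd
$q\geq3$, the law of $(x,x+t,x+2t)$ is admissible when $x$ is uniform
in $Z_q$ and $t$ independently takes each of the values $1,2$ with
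positive probability. Hence, for large $n$, every subset of
$Z_q^{[n]^d}$ of density $\delta$ contains a three-term progression
whose common difference is supported exactly on a cube $S^d$, equals
$1$ on all but an $\epsilon$-fraction of the cube, and equals $2$ on
the rest. It would be interesting to prove Theorem \ref{tmain} assuming
only full supports and that every pair $(X_i,X_j)$ is connected. This
would cover longer progressions.
\item
The size of the clique in Theorem \ref{t1} depends on $\delta$, and the
argument says nothing about Alon's question whether $K_4$-codes have
density $o(1)$. A question of the same kind with three petals is
whether every dense family of graphs contains a clique sunflower whose
petals are the three edges of a triangle.
\item
We did not try to extract a bound from the proof of Theorem
\ref{tmain}. Its repeated use of Ramsey's Theorem would make the bound
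very poor. Does a family of graphs with no clique sunflower with three
nonempty petals have polynomially small density? Is the largest density
of a ternary clique-code exponentially small in $n$?
\end{itemize}

\end{document}
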